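\documentclass[10pt,leqno]{article}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{theo*}{Theorem}
\newtheorem*{nota*}{Notation}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\def\P{\mathcal P}
\def\A{\mathcal A}
\def\U{\mathcal U}
\def\F{\mathbb F}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Sy{\mathfrak S}
\def\TP{\mathbf P}
\def\KP{K_{\P}^{\star}}
\def\id{\operatorname{id}}
\def\uCom{\operatorname{uCom}}
\def\Lev{\operatorname{Lev}}
\def\CAlt{\operatorname{CAlt}}
\def\Pois{\operatorname{Pois}}
\def\D{\operatorname{D}}

\title{A freeness criterion for unstable algebras over an operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

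\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the unstable algebra freely generated by an unstable module to be a free algebra over an operad. No hypothesis is made on the operad, on the operation defining instability, or on the module. In particular, Ikonicoff's freeness theorem holds exactly when the $q$-th power map is an endomorphism of all algebras over the operad. This requires neither symmetry nor centrality of the operation, and can be tested on the single module $F(2)$. We also find the corresponding condition for the Steenrod algebra with Bockstein.
\end{abstract}

\tableofcontents

\section{Introduction}

In this article, we determine which free unstable algebras over an operad are free as algebras. The question originates in the computations of Serre \cite{Se} and Cartan \cite{Ca}: the mod $p$ cohomology of $K(\Z/p,n)$ is both a free unstable algebra and a free graded commutative algebra. More generally, over the algebra $\A(q)$ of reduced $q$-th powers, the Steenrod--Epstein enveloping algebra \cite{SE} of a connected reduced unstable module $M$ is polynomial on $\Sigma\Omega M$ (see \cite[p.~4223]{K2}). Unstable modules also carry interesting non-associative products, such as the level products of Chataur and Livernet \cite{CL}.

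Ikonicoff placed these examples in a common framework, for $q=2$ in \cite{I1} and for all $q$ in \cite{I2}. Given an operad $\P$ and an operation $\star\in\P(q)$, every $\P$-algebra has a power map
\[f(a)=\star(a,\dots,a).\]
A $\P$-algebra in unstable modules is $\star$-unstable if the top Steenrod power $P_0$ agrees with $f$ on homogeneous elements. Let $\KP(M)$ be the free such object on $M$. According to \cite[Theorem 11.5]{I2}, $\KP(M)$ is the free $\P$-algebra $S(\P,\Sigma\Omega M)$ under four hypotheses: $\star$ is symmetric, $\star$ is central, $M$ is connected, and $M$ is reduced. To our knowledge, this is the most general result available.

Our aim is to replace these four hypotheses by an exact criterion. We call $\star$ a \emph{Frobenius operation} if $f$ is an endomorphism of every $\P$-algebra. This is the optimal hypothesis on the operation:

\begin{theo*}[Theorem \ref{theo:optimal}]
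For any operad $\P$ and any $\star\in\P(q)$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\star$ is a Frobenius operation;
\item $\KP(M)\cong S(\P,\Sigma\Omega M)$ as graded $\P$-algebras for every connected reduced $M$;
\item $\KP(F(2))$ is a free $\P$-algebra, where $F(2)$ is the free unstable module on a class of degree $2$.
\end{enumerate}
\end{theo*}

Symmetric central operations are Frobenius operations, but there are others. Among the operads with $\dim\P(0)=\dim\P(1)=1$, only the commutative operad has a central operation (Proposition \ref{prop:EH}). The theorem above also covers commutative alternative algebras for $q=3$, and a quotient of the Poisson operad for every $q$.

The optimal hypothesis on the module depends on one invariant of $\star$, its \emph{height} $h\in\N\cup\{\infty\}$. This is the least $k$ such that $f^k=0$ on all the $\P$-algebras of which $f$ is an endomorphism.

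\begin{theo*}[See Theorem \ref{theo:modules}]
Suppose that $f$ is additive on all $\P$-algebras, for instance that $\star$ is symmetric. Let $M$ be any unstable module. Then $\KP(M)$ is a free $\P$-algebra if and only if $f$ is an endomorphism of $S(\P,\Sigma\Omega M)$ and one of the following holds:
\begin{itemize}
\item $h=\infty$, and $M$ is connected and reduced;
\item $h<\infty$, and $\ker P_0^k\subseteq P_0M$ for all $k<h$.
\end{itemize}
\end{theo*}

Both statements follow from our main result, Theorem \ref{theo:main}, which applies to every triple $(\P,\star,M)$. It also shows that, if $\KP(M)$ is free at all, even as an ungraded algebra, then it is freely generated by any graded lift of $\Sigma\Omega M$. In Theorem \ref{theo:Bockstein}, we turn to the full Steenrod algebra at an odd prime. There the optimal hypothesis is a signed form of the Frobenius condition, which is strictly stronger for $p=3$.

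The idea of studying $\KP(M)$ through the action of $P_0$ on $M$ is classical, and is the basis of the proof in \cite{I2}. Once the Frobenius condition has been isolated, the implication (a)$\Rightarrow$(b) above can be obtained by that method. Most of our work concerns the converse statements, and the modules and operations to which this implication does not apply.

\begin{nota*}
\begin{itemize}
\item $\F$ is the field with $q$ elements, and $p$ is its characteristic.
\item $\P$ is an operad in $\F$-vector spaces, with no condition on $\P(0)$ or $\P(1)$, and $\star$ is an element of $\P(q)$. We call $\star$ symmetric if it is fixed by the symmetric group $\Sy_q$.
\item Graded vector spaces are direct sums indexed by $\N$, not necessarily of finite type. Koszul signs are used only for superalgebras and in Section \ref{sec:Bockstein}.
\end{itemize}
\end{nota*}

\part{Algebraic background}

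This part does not involve the Steenrod algebra. We compare Frobenius operations with central operations, and we characterise the operations of infinite height.

\section{Recollections about free algebras}

In this section, we fix our notation for free algebras and record a standard injectivity criterion. We refer to \cite{LV} for operads.

The free $\P$-algebra on a vector space $W$ is
\[S(\P,W)=\bigoplus_{n\ge0}S_n(W),\qquad S_n(W)=\P(n)\otimes_{\Sy_n}W^{\otimes n}.\]
We call $n$ the \textbf{weight}. Weights add under operations, so $S_{\ge n}(W)=\bigoplus_{m\ge n}S_m(W)$ is an ideal. The elements of $S_0(W)=\P(0)$ are the \textbf{constants}. If $A$ is a $\P$-algebra, so is $A[t]=A\otimes\F[t]$, by extension of scalars.

\begin{lemm}\label{lemm:inj}
Let $\pi\colon S(\P,V)\to S(\P,W)$ be a morphism of $\P$-algebras such that $\pi(V)\subseteq S_{\ge1}(W)$. If the map $\pi_1\colon S_1(V)\to S_1(W)$ induced on $S_{\ge1}/S_{\ge2}$ is bijective, then $\pi$ is injective.
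\end{lemm}
\begin{proof}
The map $\pi_1$ is $\P(1)$-linear. Hence the algebra morphism $\alpha$ extending $\pi_1|_V$ is invertible, with inverse the morphism extending $\pi_1^{-1}|_W$. It preserves weights. If $a\ne0$ has lowest weight component $a_n$, then $\pi(a)$ has component $\alpha(a_n)\neq0$ in weight $n$.
\end{proof}

\section{Frobenius operations}

In this section, we introduce the condition which replaces symmetry and centrality, and we show that it is strictly weaker.

The \textbf{power map} of a $\P$-algebra is the map $f(a)=\star(a,\dots,a)$. It commutes with all morphisms of $\P$-algebras. It satisfies $f(\lambda a)=\lambda f(a)$ for $\lambda\in\F$, but it need not be additive.

\begin{defi}[Compatible algebras, Frobenius operations]
A $\P$-algebra is \textbf{compatible} if $f$ is an endomorphism of it, that is, if it satisfies the identities
\begin{align}
f(a+b)&=f(a)+f(b),\label{eq:add}\\
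f(\mu(a_1,\dots,a_n))&=\mu(f(a_1),\dots,f(a_n))\qquad(n\ge0,\ \mu\in\P(n)).\label{eq:mult}
\end{align}
The operation $\star$ is \textbf{additive} if \eqref{eq:add} holds in all $\P$-algebras. It is a \textbf{Frobenius operation} if all $\P$-algebras are compatible.
\end{defi}

Quotients of compatible algebras are compatible. Imposing \eqref{eq:add} and \eqref{eq:mult} on $S(\P,W)$ gives the free compatible algebra on $W$, which we denote by $L(W)$.

We say that $\mu\in\P(n)$ \textbf{interchanges} with $\star$ if, for every $q\times n$ matrix $(a_{ij})$ with entries in a $\P$-algebra,
\[\star\big(\mu(a_{11},\dots,a_{1n}),\dots,\mu(a_{q1},\dots,a_{qn})\big)=\mu\big(\star(a_{11},\dots,a_{q1}),\dots,\star(a_{1n},\dots,a_{qn})\big).\]
In \cite[Definition 6.3]{I2}, centrality means that this holds for all $\mu$. As the relation is not linear in $\mu$, we adopt the more generous condition that one checks in examples: we call $\star$ \textbf{central} if $\P$ is generated by operations which interchange with $\star$.

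\begin{lemm}\label{lemm:central}
A symmetric operation is additive. An additive operation is a Frobenius operation as soon as \eqref{eq:mult} holds, in all $\P$-algebras, for a set of generators $\mu$ of $\P$. In particular, symmetric central operations are Frobenius operations.
\end{lemm}
\begin{proof}
The first assertion holds because $p$ divides $\binom qi$ for $0<i<q$. When $f$ is linear, the operations satisfying \eqref{eq:mult} form a suboperad, which gives the second. Finally, \eqref{eq:mult} is the interchange relation for a matrix whose rows are equal.
\end{proof}

Let $\uCom$ be the operad of unital commutative associative algebras. A variant of the Eckmann--Hilton argument \cite{EH} shows how restrictive centrality is in the presence of a unit.

\begin{prop}\label{prop:EH}
If $\dim\P(0)=\dim\P(1)=1$ and $\star$ is central, then $\P\cong\uCom$.
\end{prop}
\begin{proof}
Let $e$ span $\P(0)$. The formula $\mu(e,\dots,e)=\epsilon(\mu)e$ defines a morphism of operads $\epsilon\colon\P\to\uCom$, and $\mu=\epsilon(\mu)1_\P$ for $\mu\in\P(1)$. The set $C$ of operations which interchange with $\star$ contains $1_\P$, and is closed under composition, permutations and scalar multiples. It therefore spans $\P$. In particular $e\in C$, so $\epsilon(\star)=1$, and $e$ is a two-sided unit for the product $a\cdot b=\star(a,b,e,\dots,e)$.

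For $\mu\in C$ of arity $n\ge1$, the interchange relation gives
\[\mu(a_1\cdot b_1,\dots,a_n\cdot b_n)=\epsilon(\mu)^{q-2}\,\mu(a_1,\dots,a_n)\cdot\mu(b_1,\dots,b_n).\]
Taking all $b_i=e$, we see that $\mu=0$ if $\epsilon(\mu)=0$. If $\epsilon(\mu)=1$, write $(a_1,\dots,a_n)$ as the product of the tuples $(e,\dots,a_i,\dots,e)$. We obtain $\mu(a_1,\dots,a_n)=(\cdots(a_1\cdot a_2)\cdots)\cdot a_n$. So this iterated product spans $\P(n)$, and $\epsilon$ is bijective.
\end{proof}

\begin{ex}\label{ex:Pois}
Let $\Pois_q$ be the operad of unital Poisson algebras satisfying $\{a_1,b_1\}\cdots\{a_q,b_q\}=0$. Let $\star$ be the $q$-fold product, which is symmetric. We have $1^q=1$, $(ab)^q=a^qb^q$ and $\{a,b\}^q=0=\{a^q,b^q\}$, so $\star$ is a Frobenius operation.

Since $\{1,a\}=0$, the operad is one-dimensional in arities $0$ and $1$. The algebra $\F[u,v,t]/(t^q)$, with $\{a,b\}=t(\partial_ua\,\partial_vb-\partial_va\,\partial_ub)$, shows that the product and the bracket are linearly independent. By Proposition \ref{prop:EH}, $\Pois_q$ has no central operation of arity $q$.
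\end{ex}

\begin{ex}\label{ex:Alt}
Let $q=3$. Let $\CAlt$ be the operad of unital commutative, not necessarily associative, algebras satisfying
\[(ab)c+(bc)a+(ca)b=0.\]
In characteristic $3$, this is the linearisation of $(aa)c=a(ac)$, so these are the commutative alternative algebras. By Artin's theorem, any two elements of an alternative algebra generate an associative subalgebra \cite[Theorem 3.1]{Sc}. Hence $(a+b)^3=a^3+b^3$ and $(ab)^3=a^3b^3$, and $\star(a,b,c)=(ab)c$ is a Frobenius operation.

Consider Shestakov's superalgebra $B(1,2)$ \cite{Sh}. It has basis $1,x,y$, with $x,y$ odd, $x^2=y^2=0$ and $xy=-yx=1$. It is a $\CAlt$-algebra in super vector spaces. Indeed, when one argument is $1$, the signed cyclic sum is three times a product. On odd arguments it is an alternating trilinear map on a plane, and so is zero. Since $(xx)y\ne x(xy)$, the product of $\CAlt$ is not associative. Thus $\star$ is not symmetric, and by Proposition \ref{prop:EH}, $\CAlt$ has no central operation of arity $3$.
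\end{ex}

\begin{rema}
These examples show that centrality is not necessary for $f$ to be an endomorphism, contrary to the `only if' part of \cite[Lemma 6.4]{I2}. That part is not used in the proof of \cite[Theorem 11.5]{I2}.
\end{rema}

\section{The height of an operation}

In this section, we prove that the power map is either nilpotent on all compatible algebras or equal to the identity on some non-zero algebra. This will control the degree $0$ part of unstable algebras.

\begin{defi}[Height]
The \textbf{height} $h$ of $\star$ is the least integer $k\ge0$ such that $f^k=0$ on every compatible algebra. We set $h=\infty$ if there is no such integer.
\end{defi}

\begin{lemm}\label{lemm:poly}
If $A$ is compatible, then so is $A[t]$, and $f(\sum_i a_it^i)=\sum_i f(a_i)t^{qi}$.
\end{lemm}
\begin{proof}
Using the multilinearity of $\star$, expand $f(\sum_{i=0}^m\lambda_ia_i)-\sum_{i=0}^m\lambda_i^qf(a_i)$ as a polynomial in $\lambda_0,\dots,\lambda_m$ with coefficients in $A$. It has degree less than $q$ in each variable, and it vanishes on $\F^{m+1}$ because $f$ is linear on $A$. It is therefore zero. Substituting $\lambda_i=t^i$ gives the formula, from which \eqref{eq:add} and \eqref{eq:mult} follow.
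\end{proof}

\begin{prop}\label{prop:height}
The height of $\star$ is infinite if and only if there is a non-zero $\P$-algebra on which $f$ is the identity.
\end{prop}
\begin{proof}
An algebra on which $f=\id$ is compatible, so it is zero if $h<\infty$.

Conversely, suppose that every such algebra is zero. On the quotient of $L(\F x)$ by the ideal generated by $f(x)-x$, the map $f$ is an endomorphism fixing the generator. This quotient is then zero, so $x$ lies in the ideal. Since $x$ generates $L(\F x)$, there are $N\ge1$ and $\mu_n\in\P(n)$ such that
\begin{equation}\label{eq:ideal}
x=\sum_{n=1}^N\mu_n(f(x)-x,x,\dots,x).
\end{equation}
By freeness, \eqref{eq:ideal} holds for every element of every compatible algebra.

Let $A$ be compatible and $a\in A$. Using Lemma \ref{lemm:poly}, we apply \eqref{eq:ideal} to
\[y=\sum_{j=0}^Nf^j(a)\,t^{q^j}\in A[t],\qquad\text{for which}\qquad f(y)-y=f^{N+1}(a)\,t^{q^{N+1}}-at.\]
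The coefficient of $t^{q^N}$ on the left is $f^N(a)$. On the right, each exponent of $t$ is either at least $q^{N+1}$, or of the form $1+q^{j_2}+\dots+q^{j_n}$ with $n\le N$. Now $q^N-1$ is not a sum of fewer than $N$ powers of $q$: its digits in base $q$ have sum $N(q-1)$, and adding a power of $q$ raises the digit sum by at most $1$. So $t^{q^N}$ does not occur on the right, and $f^N(a)=0$. Hence $h\le N$.
\end{proof}

\part{Freeness of unstable algebras}

In this part, we state and prove the criterion, Theorem \ref{theo:main}, and we deduce the results announced in the introduction.

\section{Unstable modules, unstable algebras}

In this section, we collect the facts that we need about the Steenrod algebra. Our references are \cite[Chapter 1]{LS}, \cite{K1} and \cite[Sections 8--11]{I2}.

The algebra $\A(q)$ is generated by the reduced powers $P^j$, of degree $(q-1)j$, with $P^0=1$. A graded $\A(q)$-module $M$ is \textbf{unstable} if $P^jx=0$ for $j>|x|$. These modules form a category $\U(q)$. We define linear maps $P_0,\TP\colon M\to M$ on homogeneous elements by
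\[P_0x=P^{|x|}x,\qquad \TP x=\sum_{j\ge0}P^jx.\]
Both are the identity on $M^0$, and $M=M^0\oplus M^{>0}$ in $\U(q)$. A graded subspace stable under $\TP$ is a submodule. The Adem relations give $P^jP_0=P_0P^{j/q}$, where the right-hand side is zero if $q\nmid j$ (see \cite[Section 1.7]{LS}). Summing over $j$, we get
\begin{equation}\label{eq:PP0}
\TP P_0=P_0\TP.
\end{equation}

The module $M$ is \textbf{connected} if $M^0=0$, and \textbf{reduced} if $P_0$ is injective. One has $\Sigma\Omega M=M/P_0M$. This module is connected, and $P_0$ vanishes on it. The free unstable module $F(2)$ is connected and reduced, and $\Sigma\Omega F(2)\cong\Sigma F(1)$ is infinite-dimensional, with a non-zero action of $P^1$.

The next lemma is a form of the decomposition of bounded below graded modules over a polynomial ring in one variable \cite{We,Ri}. We include the short proof.

\begin{lemm}\label{lemm:basis}
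For every unstable module $M$, there are homogeneous elements $x_i\in M^{>0}$ and numbers $h_i\in\{1,2,\dots,\infty\}$ such that the $P_0^kx_i$ with $0\le k<h_i$ form a basis of $M^{>0}$, and $P_0^{h_i}x_i=0$ whenever $h_i<\infty$.
\end{lemm}
\begin{proof}
Let $V_k\subseteq V=M/P_0M$ be the image of $\ker P_0^k$. For each $k\ge1$, choose a homogeneous basis of a complement of $V_{k-1}$ in $V_k$, lift it to homogeneous elements $x_i\in\ker P_0^k$, and set $h_i=k$. Lift also a homogeneous basis of a complement of $\bigcup_kV_k$ in $V$, and set $h_i=\infty$ for these lifts. By induction on the degree, the $P_0^kx_i$ with $k<h_i$ span $M^{>0}$.

A non-trivial homogeneous relation between them has the form $\sum c_iP_0^{k_i}x_i=0$, with distinct indices $i$, $c_i\ne0$ and $k_i<h_i$. Let $k$ be the least $k_i$. Then $\sum c_iP_0^{k_i-k}x_i\in\ker P_0^k$, so the class of $\sum_{k_i=k}c_ix_i$ lies in $V_k$. This is impossible, since $h_i>k$ for all these indices.
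\end{proof}

We call $(x_i,h_i)$ an \textbf{adapted family}. The classes $v_i$ of the $x_i$ form a basis of $\Sigma\Omega M$, and for $k\in\N$,
\begin{equation}\label{eq:ker}
\ker P_0^k\subseteq P_0M\iff h_i>k\text{ for all }i.
\end{equation}
The module $M$ is reduced if and only if all $h_i$ are infinite.

\begin{defi}[Unstable algebras over an operad \cite{I1,I2}]
A \textbf{$\P$-algebra in $\U(q)$} is an unstable module with a graded $\P$-algebra structure satisfying the Cartan formula, that is, such that $\TP$ is an algebra endomorphism. It is \textbf{$\star$-unstable} if $P_0a=f(a)$ for every homogeneous element $a$.
\end{defi}

In a $\P$-algebra in $\U(q)$, the map $P_0$ is also an algebra endomorphism, since instability leaves a single term in the Cartan formula for the top power. The free $\P$-algebra in $\U(q)$ on $M$ is $S(\P,M)$. The free $\star$-unstable $\P$-algebra $\KP(M)$ is its quotient by the smallest $\A(q)$-stable ideal containing $f(a)-P_0a$ for all homogeneous $a\in S(\P,M)$. We write $\eta\colon M\to\KP(M)$ for the canonical map.

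For a homogeneous element $a$ of a $\star$-unstable algebra, \eqref{eq:PP0} gives
\begin{equation}\label{eq:total}
f(\TP a)=\TP f(a)=\TP P_0a=P_0\TP a.
\end{equation}

\section{Free unstable algebras}

In this section, we state our main result and draw its consequences. Throughout, $M$ is an arbitrary unstable module and $V=\Sigma\Omega M$. We say that $\KP(M)$ is \textbf{$\P$-free} if it is isomorphic, as an ungraded $\P$-algebra, to $S(\P,W)$ for some vector space $W$. A degree-preserving linear section $s\colon V\to M$ of the projection gives a morphism of graded $\P$-algebras
\[\pi_s\colon S(\P,V)\to\KP(M),\qquad \pi_s(v)=\eta(s(v)).\]

Fix an adapted family $(x_i,h_i)$. Let $\phi$ be the algebra endomorphism of $S(\P,V)$, and $\theta\colon M\to S(\P,V)$ the degree-preserving linear map, defined by
\[\phi(v_i)=f(v_i),\qquad\theta(M^0)=0,\qquad\theta(P_0^kx_i)=f^k(v_i)\quad(0\le k<h_i).\]
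Since $\phi$ commutes with $f$, we have $\phi^k(v_i)=f^k(v_i)$ for all $k$.

\begin{theo}\label{theo:main}
For any operad $\P$, any $\star\in\P(q)$ and any unstable module $M$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\KP(M)$ is $\P$-free;
\item $\pi_s$ is an isomorphism for every section $s$;
\item the following three conditions hold:
\begin{itemize}
\item[\upshape(C1)] $f(a)=\phi(a)$ for all homogeneous $a\in S(\P,V)$, and for all $a=\theta(\TP x_i)$;
\item[\upshape(C2)] $f^{h_i}(v_i)=0$ in $S(\P,V)$ whenever $h_i<\infty$;
\item[\upshape(C3)] $M$ is connected or $\star$ has finite height.
\end{itemize}
\end{enumerate}
\end{theo}

The proof is given in Section \ref{sec:proof}. Outside a narrow class of modules, the criterion takes a simpler form. Call $M$ \textbf{thin} if $V$ has dimension at most $1$ in each degree and $P^jV=0$ for all $j>0$.

\begin{prop}\label{prop:additive}
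If $M$ is not thin and $\KP(M)$ is $\P$-free, then $\star$ is additive.
\end{prop}
\begin{proof}
By Theorem \ref{theo:main}, we may identify $\KP(M)$ with $S(\P,V)$ through some $\pi_s$. If $v,w\in V$ are linearly independent and of the same degree, then $f(v+w)=P_0(v+w)=f(v)+f(w)$. A morphism can send $v,w$ to any two elements of any $\P$-algebra, so $\star$ is additive.

Otherwise, there are a homogeneous $v\in V$ and $l>0$ such that $P^lv\neq0$ in $V$. Let $w_j\in V$ denote $P^jv$, computed in the module $V$. Any homogeneous $m\in M^{>0}$, with class $\bar m\in V$, can be written $s(\bar m)+P_0m'$ with $m'\in M^{>0}$ homogeneous. Hence $\eta(m)=\bar m+f(\eta(m'))\equiv\bar m$ modulo $S_{\ge2}(V)$. In particular, $a_j=\eta(P^js(v))$ is congruent to $w_j$. Equation \eqref{eq:total} for $a=a_0$ reads $f(\sum_ja_j)=\sum_jf(a_j)$, and its component of weight $q$ is
\[f\Big(\sum_jw_j\Big)=\sum_jf(w_j).\]
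The non-zero $w_j$ have distinct degrees, so they are linearly independent. Sending $w_0$ and $w_l$ to arbitrary elements of a $\P$-algebra, and the other $w_j$ to $0$, we obtain \eqref{eq:add}.
\end{proof}

\begin{theo}\label{theo:modules}
Suppose that $\star$ is additive or that $M$ is not thin. Let $h$ be the height of $\star$. Then $\KP(M)$ is $\P$-free if and only if both of the following hold:
\begin{enumerate}[(i)]
\item $\star$ is additive and $S(\P,\Sigma\Omega M)$ is compatible;
\item either $h=\infty$ and $M$ is connected and reduced, or $h<\infty$ and $\ker P_0^k\subseteq P_0M$ for all $k<h$.
\end{enumerate}
\end{theo}
\begin{proof}
By Proposition \ref{prop:additive}, we may assume that $\star$ is additive. Condition (C1) then says that $f=\phi$ on all of $S(\P,V)$, which holds if and only if $S(\P,V)$ is compatible.

Assume that it is. Then $f^k(v_i)=0$ for $k\ge h$. Conversely, $f^k(v_i)=0$ implies $k\ge h$, because $v_i$ can be sent to any element of any $\P$-algebra. So (C2) says that $h_i\ge h$ for all $i$. By \eqref{eq:ker}, conditions (C2) and (C3) together are equivalent to (ii).
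\end{proof}

\begin{theo}\label{theo:optimal}
For any operad $\P$ and any $\star\in\P(q)$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\star$ is a Frobenius operation;
\item $\KP(M)\cong S(\P,\Sigma\Omega M)$ as graded $\P$-algebras for every connected reduced $M$;
\item $\KP(F(2))$ is $\P$-free;
\item $\KP(M)$ is $\P$-free for some module $M$ which is not thin and has $\dim\Omega M=\infty$.
\end{enumerate}
\end{theo}
\begin{proof}
If (a) holds, then $f=\phi$, so (C1) holds. Conditions (C2) and (C3) hold for any connected reduced module, so Theorem \ref{theo:main} gives (b). The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) follow from the properties of $F(2)$ recalled above. If (d) holds, Theorem \ref{theo:modules} shows that a free $\P$-algebra on infinitely many generators satisfies \eqref{eq:add} and \eqref{eq:mult}. Each of these identities involves finitely many variables, so they hold in every $\P$-algebra.
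\end{proof}

For an additive operation, we can also describe $\KP(M)$ when it is not $\P$-free. Note that $L=S(\P,-)$ when $\star$ is a Frobenius operation.

\begin{prop}\label{prop:presentation}
Let $\star$ be additive. For every unstable module $M$, the $\P$-algebra $\KP(M)$ is the quotient of $L(M^0\oplus V)$ by the ideal generated by the $f(e)-e$ for $e\in M^0$ and the $f^{h_i}(v_i)$ for $h_i<\infty$.
\end{prop}
\begin{proof}
On $S=S(\P,M)$, the map $\delta=f-P_0$ is linear, multiplies degrees by $q$, and commutes with $\TP$. So $\delta(S)$ is a graded submodule. By the Cartan formula, the ideal that it generates is $\A(q)$-stable, and $\KP(M)$ is the quotient of $S$ by this ideal. This quotient is compatible, since $f=P_0$ on it.

Let $C$ be a compatible algebra and $g\colon S\to C$ an algebra morphism. Then $g\delta=fg-gP_0$. Both $fg$ and $gP_0$ are algebra morphisms, so they are equal as soon as they agree on $M$. Hence algebra morphisms $\KP(M)\to C$ correspond to linear maps $g\colon M\to C$ with $gP_0=fg$. By Lemma \ref{lemm:basis}, such a map amounts to a linear map from $M^0$ to the fixed points of $f$, together with elements $g(x_i)$, which must be killed by $f^{h_i}$ when $h_i<\infty$. This is the universal property of the stated quotient.
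\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

This section uses none of the consequences drawn above. We first show that an abstract isomorphism with a free algebra can be replaced by $\pi_s$.

\begin{lemm}\label{lemm:rigid}
If $\KP(M)$ is $\P$-free, then $\eta(M^0)=0$ and every $\pi_s$ is an isomorphism.
\end{lemm}
\begin{proof}
Write $K=\KP(M)=S(\P,W)$. Thus $K$ has a degree and a weight, which are a priori unrelated.

The constants lie in $K^0$, and $f=P_0=\id$ on $K^0$. Let $a\in K^0$, and let $a'\in K^0\cap S_{\ge1}(W)$ be obtained by subtracting from $a$ its component of weight $0$. Then $a'=f^k(a')\in S_{\ge q^k}(W)$ for all $k$, so $a'=0$. Hence $K^0=\P(0)$, and $f=\id$ on $\P(0)$.

It follows that subtracting from each $w\in W$ its component of degree $0$, which is a constant, defines an automorphism of $S(\P,W)$. We may therefore assume that $W\subseteq K^{>0}$. Then $S_{\ge1}(W)\subseteq K^{>0}$, and equality holds because both are complements of $\P(0)$.

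Consider $Q=S(\P,V)/S_{\ge2}(V)$, which is a $\P$-algebra in $\U(q)$. On $Q^0=\P(0)$, both $f$ and $P_0$ are the identity. On $Q^{>0}=\P(1)\otimes V$, both vanish. So $Q$ is $\star$-unstable, and the projection $M\to V$ extends to a morphism $\rho\colon K\to Q$. This morphism is bijective in degree $0$ and kills $\eta(M^0)$. Hence $\eta(M^0)=0$.

The elements $P_0^ks(v)$, for $v\in V$ homogeneous, span $M^{>0}$, and $\eta(P_0^ks(v))=\pi_s(f^k(v))$. Since $\eta(M)$ generates $K$, the morphism $\pi_s$ is surjective. It sends $V$ into $K^{>0}=S_{\ge1}(W)$, so it induces a surjection $\pi_1\colon S_1(V)\to S_1(W)$. On the other hand, $\rho(W)\subseteq Q^{>0}$, so $\rho$ kills $S_{\ge2}(W)$. As $\rho\pi_s$ is the projection onto $Q$, the map $\rho$ induces a left inverse of $\pi_1$. Thus $\pi_1$ is bijective, and $\pi_s$ is injective by Lemma \ref{lemm:inj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
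Lemma \ref{lemm:rigid} shows that (a) and (b) are equivalent. Put $A=S(\P,V)$.

Assume (a), and identify $\KP(M)$ with $A$ using the section $s(v_i)=x_i$. Since $\eta(M^0)=0$ and $\eta(P_0^kx_i)=f^k(v_i)$ for all $k$, we have $\eta=\theta$, and (C2) holds. The endomorphisms $P_0$ and $\phi$ of $A$ agree on the generators $v_i$, so they are equal. Condition (C1) now follows from instability and from \eqref{eq:total} applied to $\eta(x_i)$.

Suppose that (C3) fails. By Proposition \ref{prop:height}, there is a non-zero $\P$-algebra $B$ on which $f=\id$. Placed in degree $0$, it is $\star$-unstable. Choose a non-zero linear map $M^0\to B$ and extend it by zero on $M^{>0}$. This morphism of unstable modules factors through $\eta$, which contradicts $\eta(M^0)=0$. We have proved (c).

Assume now (c). We construct a $\star$-unstable structure on $A$, and then check that it is free on $M$. Condition (C2) gives
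\[\theta P_0=\phi\theta.\]
Let $T$ be the algebra endomorphism of $A$ such that $T(v_i)=\theta(\TP x_i)$. By (C1),
\[T\phi(v_i)=T(f(v_i))=f(T(v_i))=\phi T(v_i),\]
so $T\phi=\phi T$. Using \eqref{eq:PP0}, we obtain
\[T\theta(P_0^kx_i)=T\phi^k(v_i)=\phi^k\theta(\TP x_i)=\theta(P_0^k\TP x_i)=\theta\TP(P_0^kx_i).\]
Since $T\theta$ and $\theta\TP$ both vanish on $M^0$, they are equal.

Let $\Theta\colon S(\P,M)\to A$ be the algebra morphism extending $\theta$. It is surjective and preserves degrees. The algebra morphisms $T\Theta$ and $\Theta\TP$ agree on $M$, so they are equal. The kernel of $\Theta$ is therefore graded and stable under $\TP$. This makes $A$ a quotient of $S(\P,M)$ as a $\P$-algebra in $\U(q)$, and $\theta$ a morphism of unstable modules. For this structure, $P_0v_i=\theta(P_0x_i)=\phi(v_i)$, so $P_0=\phi$. By (C1), $A$ is $\star$-unstable.

Finally, let $C$ be a $\star$-unstable algebra and $g\colon M\to C$ a morphism in $\U(q)$. We have $f=\id$ on the subalgebra $C^0$, so $C^0=0$ if $h<\infty$. By (C3), $g(M^0)=0$ in all cases. Let $G\colon A\to C$ be the algebra morphism such that $G(v_i)=g(x_i)$. Then
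\[G\theta(P_0^kx_i)=f^k(g(x_i))=P_0^kg(x_i)=g(P_0^kx_i),\]
so $G\theta=g$, and $G$ is the only algebra morphism with this property. The composite $G\Theta$ is the extension of $g$ to $S(\P,M)$, which is $\A(q)$-linear. Since $\Theta$ is surjective, $G$ is $\A(q)$-linear as well. Thus $A$ has the universal property of $\KP(M)$, which proves (a).
\end{proof}

\section{The Steenrod algebra with Bockstein}\label{sec:Bockstein}

In this section, $q=p$ is odd. We work over the full Steenrod algebra $\A_p$, with its usual grading and the Koszul sign rule.

An $\A_p$-module is unstable if $\beta^\varepsilon P^jx=0$ whenever $2j+\varepsilon>|x|$. We set $P_0x=P^{|x|/2}x$ if $|x|$ is even, and $P_0x=0$ if $|x|$ is odd. Relation \eqref{eq:PP0} still holds, and $\beta P_0=0$ by instability. Note that $M/P_0M$ is in general larger than $\Sigma\Omega M$ in this setting.

In a $\P$-algebra in unstable $\A_p$-modules, $\TP$ is an endomorphism and $\beta$ is a derivation. The map $P_0$ is again an endomorphism: if $\mu(a_1,\dots,a_n)$ has even degree and some $a_i$ has odd degree, then all terms of the Cartan formula for the top power vanish. We call the algebra \textbf{$\star$-unstable} if $P_0a=f(a)$ for all homogeneous $a$ of even degree. Let $\widetilde K^\star_\P(M)$ be the free such algebra on $M$. For $\P=\uCom$ with its $p$-fold product, this is the functor of \cite{SE}.

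\begin{defi}[Signed Frobenius operations]
A \textbf{$\P$-superalgebra} is a $\P$-algebra in super vector spaces. For $a$ even and $b$ odd in such an algebra, put $\hat f(a+b)=f(a)$. We call $\star$ a \textbf{signed Frobenius operation} if $\hat f$ is an endomorphism of every $\P$-superalgebra.
\end{defi}

A symmetric central operation is a signed Frobenius operation. Indeed, symmetry makes $\hat f$ linear, and gives $\star(b,\dots,b)=0$ for odd $b$. So $\hat f(a)=\star(a,\dots,a)$ for $a$ of either parity. The interchange relation for a generator $\mu$ then gives $\hat f(\mu(a_1,\dots,a_n))=\pm\mu(\hat fa_1,\dots,\hat fa_n)$. The sign is $+$ if all $a_i$ are even, and otherwise both sides vanish.

\begin{theo}\label{theo:Bockstein}
For any operad $\P$ and any $\star\in\P(p)$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\star$ is a signed Frobenius operation;
\item for every connected unstable $\A_p$-module $M$ on whose even part $P_0$ is injective, every degree-preserving linear section $s\colon M/P_0M\to M$ induces an isomorphism $S(\P,M/P_0M)\to\widetilde K^\star_\P(M)$.
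\end{enumerate}
\end{theo}
\begin{proof}
Assume (a). In particular, $\star$ is additive. The part of $f(x+y)$ which is linear in $y$ then vanishes in $S(\P,\F x\oplus\F y)$. This is an equality in $\P(p)_{\Sy_{p-1}}$, and it gives
\[\star(b,a,\dots,a)+\star(a,b,a,\dots,a)+\dots+\star(a,\dots,a,b)=0\]
in any $\P$-superalgebra, for $a$ even and $b$ of either parity. No sign occurs, since at most one argument is odd. Taking $b=\beta a$, we find that $\beta\hat f=0$ on $S=S(\P,M)$.

The linear map $\delta=\hat f-P_0$ on $S$ thus satisfies $\beta\delta=0$ and $\TP\delta=\delta\TP$. Its image is a graded submodule, and $\widetilde K^\star_\P(M)$ is the quotient of $S$ by the ideal generated by this image. Let $C$ be a $\P$-superalgebra. As in the proof of Proposition \ref{prop:presentation}, morphisms of superalgebras $\widetilde K^\star_\P(M)\to C$ correspond to parity-preserving linear maps $g\colon M\to C$ with $gP_0=\hat fg$.

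This condition is empty on the odd part of $M$, which is also the odd part of $M/P_0M$. By the hypotheses on $M$, its even part is $\bigoplus_{k\ge0}P_0^k\,s((M/P_0M)^{\mathrm{ev}})$, and each $P_0^k$ is injective there. So $g\mapsto gs$ is a bijection onto the set of parity-preserving linear maps $M/P_0M\to C$. This proves (b).

Assume (b). Let $N\subseteq H^*(\mathbb CP^\infty;\F_p)=\F_p[u]$ be the submodule spanned by the $u^{p^k}$, and let $M$ be a direct sum of infinitely many copies of $\Sigma\F_p\oplus N$. Then $K=\widetilde K^\star_\P(M)$ is free on infinitely many generators in each of the degrees $1$ and $2$. Instability, applied to the sum of two generators of degree $2$, shows that $\star$ is additive. Hence $\hat f=P_0$ on all of $K$, and $\hat f$ is an endomorphism of $K$. Any finite subset of a $\P$-superalgebra lies in the image of a morphism from $K$, so (a) holds.
\end{proof}

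\begin{rema}
In the superalgebra $B(1,2)$ of Example \ref{ex:Alt}, we have $\hat f(xy)=1$ and $\hat f(x)\hat f(y)=0$. So the freeness theorem for commutative alternative algebras holds over $\A(3)$, by Theorem \ref{theo:optimal}, but fails over $\A_3$.
\end{rema}

\section{Applications}

In this section, we return to $\A(q)$ and list, for several operads, all the modules $M$ such that $\KP(M)$ is $\P$-free.

We begin with operads from \cite[Sections 3--6]{I2}. Algebras over $\uCom\circ\D$ (resp.\ $\uCom\circ\D^{\pm}$) are unital commutative associative algebras with an endomorphism (resp.\ automorphism) $d$, and $\star(a_1,\dots,a_q)=d(a_1\cdots a_q)$. The $q$-level operad $\Lev_q$ is the suboperad generated by $\star$. It has a basis consisting of certain monomials $d^{j_1}a_1\cdots d^{j_n}a_n$. Its truncation $T_s\Lev_q$ is the quotient by the monomials in which some exponent exceeds $s$. In all these operads, $\star$ is symmetric and central.

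\begin{prop}
\begin{enumerate}[1)]
\item Let $\P$ be $\uCom$, $\uCom\circ\D$, $\uCom\circ\D^{\pm}$, $\Lev_q$, $\Pois_q$ or, for $q=3$, $\CAlt$, with the operations considered above. Then $\KP(M)$ is $\P$-free if and only if $M$ is connected and reduced.
\item Let $\P=T_s\Lev_q$ with $s\ge1$. Then $\KP(M)$ is $\P$-free if and only if $\ker P_0^s\subseteq P_0M$.
\end{enumerate}
\end{prop}
\begin{proof}
All the operations are Frobenius operations, so by Theorem \ref{theo:modules} it is enough to compute heights. In 1), the field $\F$, with $d=\id$ or with the zero bracket where relevant, is a $\P$-algebra on which $f=\id$. So $h=\infty$. In 2), the element $f^k(x)$ of the free algebra on $x$ is the class of the monomial $(d^kx)^{q^k}$, which is zero exactly when $k>s$. So $h=s+1$.
\end{proof}

For instance, 2) applies to $\F\oplus F(1)/P_0^{s+1}F(1)$, which is neither connected nor reduced.

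The last two examples involve operations which are not Frobenius operations. The first is not even additive. The second shows that the condition $\dim\Omega M=\infty$ in Theorem \ref{theo:optimal}(d) cannot be replaced by a finite lower bound.

\begin{prop}
In both cases below, let $\star(a_1,\dots,a_q)=a_1\cdots a_q$.
\begin{enumerate}[1)]
\item Let $\P$ be the operad of unital associative algebras. Then $\KP(M)$ is $\P$-free if and only if $M$ is connected and reduced and $\dim\Omega M\le1$.
\item Let $q$ be odd and $r\ge1$. Let $\P$ be the operad of unital commutative associative algebras with an antisymmetric bracket $\{a_0,\dots,a_r\}$ which is a derivation in each variable. Then $\KP(M)$ is $\P$-free if and only if $M$ is connected and reduced and $\dim\Omega M\le r$.
\end{enumerate}
\end{prop}
\begin{proof}
In both cases $\F$ is a $\P$-algebra on which $f=\id$, so (C2) and (C3) say that $M$ is reduced and connected. It remains to examine (C1).

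1) If $\dim V\le1$, then $S(\P,V)$ is commutative, so $f=\phi$. Otherwise (C1) fails for $a=v_1v_2$, since $(v_1v_2)^q\ne v_1^qv_2^q$ in a tensor algebra.

2) Here $\star$ is symmetric, so (C1) says that $S(\P,V)$ is compatible. Suppose that $\dim V\le r$. By the Leibniz rule, a bracket of polynomials in the $v_i$ expands into multiples of brackets of the $v_i$. Each of these has a repeated argument and vanishes. So $S(\P,V)$ consists of such polynomials, its bracket is zero, and it is compatible. If $\dim V>r$, then $\F[u_0,\dots,u_r]$, with the Jacobian determinant as bracket, is a quotient of $S(\P,V)$. It is not compatible, since $\{u_0,\dots,u_r\}^q=1$ and $\{u_0^q,\dots,u_r^q\}=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ca} H. Cartan, \emph{Sur les groupes d'Eilenberg--Mac Lane II}, Proc. Nat. Acad. Sci. U.S.A. 40 (1954), 704--707.
\bibitem{CL} D. Chataur and M. Livernet, \emph{Adem--Cartan operads}, arXiv:math/0209363.
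\bibitem{EH} B. Eckmann and P. J. Hilton, \emph{Group-like structures in general categories I}, Math. Ann. 145 (1962), 227--255.
\bibitem{I1} S. Ikonicoff, \emph{Unstable algebras over an operad}, Homology Homotopy Appl. 23 (2021).
\bibitem{I2} S. Ikonicoff, \emph{Unstable algebras over an operad II}, arXiv:2011.13002.
\bibitem{K1} N. J. Kuhn, \emph{Generic representations of the finite general linear groups and the Steenrod algebra I}, Amer. J. Math. 116 (1994), 327--360.
\bibitem{K2} N. J. Kuhn, \emph{Computations in generic representation theory: maps from symmetric powers to composite functors}, Trans. Amer. Math. Soc. 350 (1998), 4221--4233.
\bibitem{LV} J.-L. Loday and B. Vallette, \emph{Algebraic operads}, Springer, 2012.
\bibitem{Ri} F. Richman, \emph{Smooth invariants and $\omega$-graded modules over $k[X]$}, Comment. Math. Univ. Carolin. 41 (2000), 445--448.
\bibitem{Sc} R. D. Schafer, \emph{An introduction to nonassociative algebras}, Academic Press, 1966.
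\bibitem{LS} L. Schwartz, \emph{Unstable modules over the Steenrod algebra and Sullivan's fixed point set conjecture}, University of Chicago Press, 1994.
\bibitem{Se} J.-P. Serre, \emph{Cohomologie modulo 2 des complexes d'Eilenberg--MacLane}, Comment. Math. Helv. 27 (1953), 198--232.
\bibitem{Sh} I. P. Shestakov, \emph{Prime alternative superalgebras of arbitrary characteristic}, Algebra and Logic 36 (1997).
\bibitem{SE} N. E. Steenrod and D. B. A. Epstein, \emph{Cohomology operations}, Princeton University Press, 1962.
\bibitem{We} C. Webb, \emph{Decomposition of graded modules}, Proc. Amer. Math. Soc. 94 (1985), 565--571.
\end{thebibliography}

\end{document}
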